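\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\hS}{\widehat{\Sigma}}
\newcommand{\bS}{\overline{\Sigma}}

\newtheorem{maintheorem}{Theorem}[section]
\newtheorem{maincor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}

\title[Minimal surfaces complete outside a point]{On the stability and index of minimal surfaces complete outside a point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a stable minimal surface immersed in $\RR^3\setminus\{0\}$ and complete outside the origin is flat, with no assumption on orientability, topology or area. This settles the one-sided case of the stability lemma of Colding--Minicozzi and Meeks--P\'erez--Ros. We also show that a minimal surface complete outside a point has finite Morse index if and only if it has finite total curvature, and we bound the index from below by the genus, the number of ends and the excess of density. As an application, the removable singularity theorem of Gulliver and Lawson holds for one-sided immersions.
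\end{abstract}

\maketitle

\section{Introduction}

Much of the local theory of stable minimal surfaces rests on Bernstein theorems. Rescaling at points of large curvature produces a complete surface, while rescaling about an isolated singularity produces a surface that is complete only away from one point. In both situations one wants to know that the limit is flat.

For complete surfaces in $\RR^3$ the picture is well understood. Two-sided stable surfaces are planes by do Carmo--Peng \cite{dCP}, Fischer-Colbrie--Schoen \cite{FCS} and Pogorelov \cite{Pog}. The one-sided case took much longer. Ross \cite{Ross} treated surfaces of finite total curvature, and Ros \cite{Ros} proved in general that no complete one-sided surface is stable. In both cases finite index is equivalent to finite total curvature (\cite{FC}, \cite{Gul}, \cite{Ros}).

We say that an immersion $x:\Sigma\to\RR^3\setminus\{0\}$ is \emph{complete outside the origin} if $x$ tends to $0$ along every divergent path of finite length. Building on an argument of Gulliver and Lawson \cite{GL}, Colding--Minicozzi \cite[Appendix B]{CoMi} and Meeks--P\'erez--Ros \cite[Lemma 3.3]{MPR} showed that a \emph{two-sided} stable minimal surface with this property is flat. This is known as the \emph{stability lemma}, and it is a basic tool in the study of minimal laminations. The recent higher dimensional results of \cite{MX} and \cite{Sing} also assume two-sidedness.

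The stability lemma leaves open whether a one-sided example exists. Its proof uses a positive Jacobi function on the universal cover, and one-sided stability does not pass to covers. The question is delicate, because Henneberg's surface is one-sided, stable and complete outside \emph{two} points. As far as we know, the answer was available only for complete surfaces, by Ros, and for complete surfaces with finitely many branch points, by Meeks and P\'erez (\cite[Section 3]{MP}, see also \cite[Proposition 3]{MoP}). Our first objective is to answer it in general. Surfaces are connected and have no boundary unless we say otherwise.

\begin{maintheorem}\label{thm:stable}
Let $x:\Sigma\to\RR^3\setminus\{0\}$ be a stable minimal immersion that is complete outside the origin. Then $x(\Sigma)$ lies in a plane. In particular, $\Sigma$ cannot be one-sided.
\end{maintheorem}

Our second objective is to describe the surfaces of finite index, and Theorem \ref{thm:stable} will be deduced from this description. We write $\hS$ for $\Sigma$ if $\Sigma$ is two-sided, and for its orientable double cover otherwise.

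\begin{maintheorem}\label{thm:finite}
Let $x:\Sigma\to\RR^3\setminus\{0\}$ be a non-flat minimal immersion that is complete outside the origin. Then $\Sigma$ has finite index if and only if it has finite total curvature. In that case $\hS$ is conformally a closed Riemann surface $\bS$ with finitely many points removed, and the Gauss map $N$ extends meromorphically to $\bS$.
\end{maintheorem}

The quantity that governs the proof is the \emph{excess}
\[
M=\frac1\pi\int_\Sigma\frac{\langle x,N\rangle^2}{|x|^4}\,dA .
\]
When $x$ is proper, the monotonicity formula identifies $M$ with the density at infinity minus the density at the origin. We do not assume properness, and both densities may be infinite.

\begin{maintheorem}\label{thm:index}
Let $\Sigma$ be as in Theorem \ref{thm:finite}, with finite index. Let $\gamma$ be the genus of $\bS$ and let $n$ be the number of ends of $\Sigma$. Then
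\[
3\Ind(\Sigma)\geq
\begin{cases}
2\gamma+2n+2M-5 & \text{if $\Sigma$ is two-sided},\\
\gamma+2n+2M-4 & \text{if $\Sigma$ is one-sided}.
\end{cases}
\]
\end{maintheorem}

Suppose that $\Sigma$ is obtained by deleting the preimage of $0$ from a complete finitely branched surface whose branch points all map to $0$. If that surface has ends of multiplicities $d_j$ and total branching order $B$, then $n+M=\sum_j(d_j+1)-B$. In this case Theorem \ref{thm:index} is the inequality of Chodosh--Maximo \cite{ChMa} and Karpukhin \cite{Kar}, in the form recorded in \cite[Equation (3.1)]{MP}.

Our test functions are those of Ros \cite{Ros}, which are built from harmonic one-forms. As in \cite{ChMa}, we take the forms from a weighted $L^2$ space. The cutoff functions available to us have gradient of order $|x|^{-1}$, so the weight is $|x|^{-2}$, and the difficulty is to produce forms in this space when nothing is known about the conformal type. The main observation is that $\log|x|$ is subharmonic with total mass $2\pi M$. H\"ormander's $L^2$ method then supplies about $M$ independent forms, so that finite index forces finite excess. Finite excess in turn controls the total curvature.

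\subsection{Some examples}\label{subsec:examples}
Henneberg's surface is stable, and its two branch points have different images \cite[Section 3]{MP}. Thus the origin cannot be replaced by a pair of points in Theorem \ref{thm:stable}. Equality holds in Theorem \ref{thm:index} for the catenoid and for Enneper's surface.

The surfaces in Theorem \ref{thm:finite} need not be finitely branched. Consider on $\CC$ the immersion
\[
x(z)=\re\big(e^zP(z)\big),\qquad (e^zP)'=\Big(\tfrac12(1-z^2),\tfrac i2(1+z^2),z\Big)e^z,
\]
where $P$ is a vector of quadratic polynomials. Its line element is $\lambda|dz|$ with $\lambda=\frac12(1+|z|^2)e^{\re z}$, and $|x|\leq C\lambda$. Along a divergent path of finite length, $x$ converges and $\liminf\lambda=0$, so $x$ tends to $0$. After deleting $x^{-1}(0)$ we obtain a surface that is complete outside the origin, has total curvature $-4\pi$, and has an essential singularity at $z=\infty$. Ends of this kind have to be dealt with in the proof of Theorem \ref{thm:stable}.

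\subsection{The local case}
Theorem \ref{thm:stable} gives the following removable singularity theorem. For two-sided surfaces it goes back to \cite{GL}.

\begin{maincor}\label{cor:local}
Let $B$ be a geodesic ball centered at a point $p$ of a smooth Riemannian three-manifold. Let $x:\Sigma\to B\setminus\{p\}$ be a proper minimal immersion of finite index, where $\Sigma$ may be disconnected or one-sided. Then there is a smaller closed ball about $p$ whose preimage is a finite union of discs and punctured discs, and $x$ extends across each puncture as a branched minimal immersion.
\end{maincor}

Section \ref{sec:background} fixes notation, sets up the test functions and lists the results that we quote. Section \ref{sec:weighted} bounds the excess in terms of the index. Sections \ref{sec:finite}, \ref{sec:index} and \ref{sec:stable} contain the proofs of Theorems \ref{thm:finite}, \ref{thm:index} and \ref{thm:stable}, in that order. Corollary \ref{cor:local} is proved in Section \ref{sec:local}.

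\section{Background}\label{sec:background}

Until Section \ref{sec:local}, $x:\Sigma\to\RR^3\setminus\{0\}$ denotes a non-flat minimal immersion that is complete outside the origin. We let $\sigma=2$ if $\Sigma$ is two-sided and $\sigma=1$ if it is one-sided. In the second case $\tau$ denotes the deck transformation of $\hS$. It is an anti-conformal isometry with $x\circ\tau=x$ and $N\circ\tau=-N$.

A function on $\hS$ is \emph{admissible} if it is Lipschitz, has compact support and, when $\sigma=1$, is odd under $\tau$. The Jacobi operator is $L=\Delta+|A|^2$, where $|A|^2=-2K$, and its quadratic form is
\[
Q(f,f)=\int_{\hS}|\nabla f|^2-|A|^2f^2 .
\]
The index $\Ind(\Sigma)$ is the supremum of the dimensions of the spaces of admissible functions on which $Q$ is negative definite. The surface is stable if its index is zero.

\subsection{The distance to the origin}
On $\hS$ we set
\[
r=|x|,\qquad v=\log r,\qquad u=\langle x,N\rangle,\qquad \theta=u/r .
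\]
From $\Delta r^2=4$ and $|\nabla r|^2=1-\theta^2$ we get
\begin{equation}\label{eq:v}
\Delta v=\frac{2\theta^2}{r^2},\qquad \int_{\hS}\Delta v=2\pi\widehat M,\qquad\text{where }\widehat M=\frac{2M}{\sigma}.
\end{equation}
The function $u$ is the Jacobi function of dilations, and $\nabla u$ is, up to sign, the shape operator applied to the tangential part of $x$. Hence
\begin{equation}\label{eq:u}
\Delta u=-|A|^2u,\qquad |\nabla u|^2=\tfrac12|A|^2r^2(1-\theta^2).
\end{equation}
By \eqref{eq:u}, $\theta\equiv0$ would imply $A\equiv0$. Therefore $0<M\leq\infty$.

As in \cite{GL} and \cite{MPR}, we use the metric $d\tilde s^2=r^{-2}ds^2$. It is complete. Indeed, a path of finite $d\tilde s$-length has $v$ bounded. It then has finite $ds$-length and stays away from the origin, so it is not divergent. The curvatures of the two metrics are related by
\begin{equation}\label{eq:curv}
\tilde K\,d\tilde A=(K+\Delta v)\,dA .
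\end{equation}
Let $\tilde d$ be the $d\tilde s$-distance to a fixed point of $\Sigma$, lifted to $\hS$. For $j\geq1$ the functions $\varphi_j=\max\{0,\min\{1,2-\tilde d/j\}\}$ have compact support, are $\tau$-invariant and satisfy
\begin{equation}\label{eq:cutoff}
|\nabla\varphi_j|\leq\frac1{jr}.
\end{equation}

\subsection{Harmonic forms as test functions}
The next lemma is a version of the method of Ros \cite{Ros}. It needs no spectral theory on the non-compact surface. When $\sigma=2$, the conditions involving $\tau$ are to be ignored.

\begin{lem}\label{lem:test}
Suppose that $I=\Ind(\Sigma)$ is finite. Let $\mathcal H$ be a complex vector space of holomorphic one-forms on $\hS$ that is preserved by $\omega\mapsto\overline{\tau^*\omega}$. Suppose that there are $\tau$-invariant Lipschitz functions $\phi_j$ with compact support, equal to $1$ on any given compact set for $j$ large, such that
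\[
\int_{\hS}|\nabla\phi_j|^2|\omega|^2\to0\qquad\text{for all }\omega\in\mathcal H .
\]
Then $\sigma\dim_\CC\mathcal H\leq3I+3$.
\end{lem}

\begin{proof}
Let $\mathcal A$ be the space of harmonic forms $\alpha=\re\omega$ with $\omega\in\mathcal H$, where we also require $\tau^*\alpha=-\alpha$ if $\sigma=1$. Since $\omega\mapsto\overline{\tau^*\omega}$ is an antilinear involution, $\dim_\RR\mathcal A=\sigma\dim_\CC\mathcal H$.

For $\alpha\in\mathcal A$ let $V=(V_1,V_2,V_3)$, with $V_a=\langle\alpha,dx_a\rangle$. This is the tangent field dual to $\alpha$, viewed as a map to $\RR^3$. Its components are odd if $\sigma=1$. The rough Laplacian of a harmonic one-form is $K$ times the form, and $\nabla^2x_a=N_aA$. It follows that
\begin{equation}\label{eq:ros}
LV=2\langle\nabla\alpha,A\rangle N,
\end{equation}
as in \cite[Lemma 1]{Ros}. In particular $\langle V,LV\rangle=0$, and integration by parts gives
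\begin{equation}\label{eq:sum}
\sum_{a=1}^3Q(\phi_jV_a,\phi_jV_a)=\int_{\hS}|\nabla\phi_j|^2|\alpha|^2\to0 .
\end{equation}

Fix an $I$-dimensional space $W$ of admissible functions on which $Q$ is negative definite. The space of admissible functions is the direct sum of $W$ and its $Q$-orthogonal complement $W^\perp$, and $Q\geq0$ on $W^\perp$. Let $\mathcal A_0\subset\mathcal A$ be defined by the conditions $Q(V_a,w)=0$ for all $w\in W$ and $a=1,2,3$. Its codimension is at most $3I$.

Take $\alpha\in\mathcal A_0$. For $j$ large we have $\phi_jV_a\in W^\perp$, so each of the three terms in \eqref{eq:sum} is non-negative and tends to zero. If $f\in W^\perp$ and $j$ is large, then
\[
Q(V_a,f)^2=Q(\phi_jV_a,f)^2\leq Q(\phi_jV_a,\phi_jV_a)\,Q(f,f)\to0 .
\]
Hence $Q(V_a,f)=0$ for every admissible $f$. Since $LV_a$ has the same parity as the admissible functions, $LV=0$. By \eqref{eq:ros}, $\langle\nabla\alpha,A\rangle\equiv0$.

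Fix a disc that $N$ maps diffeomorphically onto an open subset of $\mathbb S^2$. There we may regard $V$ as a vector field on the sphere, and its covariant derivative is $\nabla V\circ(dN)^{-1}$. Both factors are symmetric and trace-free, so their product is a linear combination of the identity and the rotation by a right angle. Its trace is a multiple of $\langle\nabla\alpha,A\rangle$, which vanishes. Thus $V$ is a Killing field, that is, $V=c\times N$ on the disc for some $c\in\RR^3$. By unique continuation $c$ determines $\alpha$. So $\dim\mathcal A_0\leq3$ and $\dim\mathcal A\leq3I+3$.
\end{proof}

Note also that an admissible function supported away from the supports of the elements of $W$ lies in $W^\perp$. Hence a surface of finite index is stable outside a compact set.

\subsection{Three known results}
The first is the curvature estimate that follows from the Bernstein theorems for complete surfaces. We recall the argument, because it matters that no covering is taken.

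\begin{prop}[Ros \cite{Ros}]\label{prop:estimate}
There is a constant $C$ with the following property. If an intrinsic ball $B(q,\rho)$ in a minimal surface of $\RR^3$ is relatively compact and stable, whether one-sided or two-sided, then $\rho|A|(q)\leq C$. The same holds for $\rho\leq1$ for minimal surfaces in a compact region of a Riemannian three-manifold, with $C$ depending on the region.
\end{prop}

\begin{proof}
Otherwise $\rho_j|A|(q_j)\to\infty$ along a sequence. Move $q_j$ to a maximum point of $|A|\operatorname{dist}(\cdot,\partial B(q_j,\rho_j))$ and rescale so that $|A|=1$ there. Then $|A|\leq2$ on intrinsic balls whose radii tend to infinity. A subsequence converges smoothly, as pointed manifolds, to a complete non-flat minimal immersion in $\RR^3$. Compact domains of the limit embed in the approximating surfaces together with their normal bundles, so the limit is stable. This contradicts \cite{FCS} or \cite{Ros}.
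\end{proof}

\begin{prop}[Huber \cite{Hub}]\label{prop:huber}
Let $S$ be a complete, non-compact, oriented Riemannian surface such that the negative part of its curvature is integrable. Then $S$ is conformally a closed Riemann surface with finitely many points removed, and its total curvature is at most $2\pi\chi(S)$.
\end{prop}

The third result is the one-dimensional case of the $L^2$ existence theorem for $\bar\partial$ with a semipositive weight. It applies because every open Riemann surface carries a complete K\"ahler metric. The integral in the statement is conformally invariant.

\begin{prop}[H\"ormander \cite{Hor}, Demailly {\cite[Th\'eor\`eme 4.1]{Dem}}]\label{prop:hormander}
Let $\psi$ be a smooth subharmonic function on an open Riemann surface $S$. Let $\beta$ be a smooth $(1,1)$-form with compact support in $\{\Delta\psi>0\}$. Then there is a smooth $(1,0)$-form $\eta$ with $\bar\partial\eta=\beta$ and $\int_S|\eta|^2e^{-\psi}dA<\infty$.
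\end{prop}

\section{A weighted Bergman space}\label{sec:weighted}

Let $\mathcal B$ be the space of holomorphic one-forms $\omega$ on $\hS$ such that
\[
\int_{\hS}\frac{|\omega|^2}{r^2}\,dA<\infty .
\]
We bound the dimension of $\mathcal B$ from below by the mass of $\Delta v$. On the plane this is the familiar count of Aharonov and Casher \cite{AC}. Here it has to be done on a surface of unknown topology and conformal type.

\begin{lem}\label{lem:poisson}
Let $f$ be a smooth function on $\hS$ with compact support and $\int_{\hS}f=0$. Then $\Delta U=f$ has a bounded solution.
\end{lem}

\begin{proof}
We may assume $f\not\equiv0$. Take an exhaustion $\Omega_0\subset\Omega_1\subset\cdots$ by smooth, connected, relatively compact domains with $\operatorname{supp}f\subset\Omega_0$. Solve $\Delta U_k=f$ on $\Omega_k$ with zero Neumann data and $\int_{\Omega_0}U_k=0$. The Poincar\'e inequality on $\Omega_0$ gives
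\[
\int_{\Omega_k}|\nabla U_k|^2=-\int_{\Omega_0}fU_k\leq C\Big(\int_{\Omega_0}|\nabla U_k|^2\Big)^{1/2}.
\]
So $U_k$ is bounded in $W^{1,2}(\Omega_0)$, and by interior estimates it is uniformly bounded on $\operatorname{supp}f$. By the maximum principle and Hopf's lemma, $U_k$ attains its extreme values on $\operatorname{supp}f$. The sequence is therefore uniformly bounded, and a subsequence converges locally smoothly to a bounded solution.
\end{proof}

\begin{prop}\label{prop:dimension}
If $k$ is a positive integer with $k<\widehat M$, then $\dim_\CC\mathcal B\geq k$.
\end{prop}

\begin{proof}
Let $\psi=2v$, so that $e^{-\psi}=r^{-2}$. By \eqref{eq:v}, $\Delta\psi\geq0$ and $\int_{\hS}\Delta\psi>4\pi k$. Choose a smooth function $\chi$ with compact support such that
\[
0\leq\chi<1,\qquad\int_{\hS}\chi\,\Delta\psi=4\pi k .
\]
Choose also disjoint coordinate discs $(D_i,z_i)$ in $\{\theta\neq0\}$, centered at points $p_1,\dots,p_k$. Let $\rho_i$ be a cutoff function supported in $D_i$ and equal to $1$ near $p_i$.

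The function $U_0=\sum_i\rho_i\log|z_i|^2$ satisfies $\Delta U_0=4\pi\sum_i\delta_{p_i}+f_0$. Here $f_0$ is smooth, has compact support and has integral $-4\pi k$. By Lemma \ref{lem:poisson} there is a bounded smooth $U_1$ with $\Delta U_1=-f_0-\chi\Delta\psi$. Put
\[
\psi'=\psi+U_0+U_1\qquad\text{on }S=\hS\setminus\{p_1,\dots,p_k\}.
\]
This function has three properties:
\begin{enumerate}
\item $\Delta\psi'=(1-\chi)\Delta\psi$, which is non-negative on $S$ and positive on each $D_i\setminus\{p_i\}$;
\item $\psi'-\log|z_i|^2$ is bounded near $p_i$;
\item $\psi'\leq\psi+C$ on $S$.
\end{enumerate}

By (1) and Proposition \ref{prop:hormander}, there are $(1,0)$-forms $\eta_i$ on $S$ with
\[
\bar\partial\eta_i=\bar\partial(\rho_i\,dz_i),\qquad\int_S|\eta_i|^2e^{-\psi'}dA<\infty .
\]
Each $\eta_i$ is holomorphic in a punctured neighborhood of each $p_l$. By (2), it extends across $p_l$ and vanishes there. Hence $\omega_i=\rho_i\,dz_i-\eta_i$ is holomorphic on $\hS$, is non-zero at $p_i$, and vanishes at $p_l$ for $l\neq i$. The forms $\omega_1,\dots,\omega_k$ are therefore independent, and they belong to $\mathcal B$ by (3).
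\end{proof}

\begin{prop}\label{prop:excess}
If $\Sigma$ has finite index, then $M<\infty$.
\end{prop}

\begin{proof}
The space $\mathcal B$ is preserved by $\omega\mapsto\overline{\tau^*\omega}$. For $\omega\in\mathcal B$, the cutoff functions in \eqref{eq:cutoff} satisfy
\[
\int_{\hS}|\nabla\varphi_j|^2|\omega|^2\leq\frac1{j^2}\int_{\hS}\frac{|\omega|^2}{r^2}\to0 .
\]
Lemma \ref{lem:test} shows that $\mathcal B$ has finite dimension. Proposition \ref{prop:dimension} then gives $\widehat M\leq\dim_\CC\mathcal B+1$.
\end{proof}

\section{Proof of Theorem \ref{thm:finite}}\label{sec:finite}

Suppose that $\Sigma$ has finite index. Then it is stable outside a compact set $F$. The $ds$-ball of radius $r(q)/2$ about a point $q$ lies in the $d\tilde s$-ball of radius $1$ about $q$. So it is relatively compact, and it is disjoint from $F$ for all $q$ outside a larger compact set. By Proposition \ref{prop:estimate} there is a constant $C_0$ such that
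\begin{equation}\label{eq:quadratic}
r|A|\leq C_0\qquad\text{on }\hS .
\end{equation}

Let $\zeta=\varphi_j/r$. Multiply the first equation in \eqref{eq:u} by $\zeta^2u$ and integrate by parts. This gives
\[
\begin{split}
\int\zeta^2|\nabla u|^2&=\int|A|^2\zeta^2u^2-2\int\zeta u\langle\nabla\zeta,\nabla u\rangle\\
&\leq\int|A|^2\zeta^2u^2+\frac12\int\zeta^2|\nabla u|^2+2\int u^2|\nabla\zeta|^2 .
\end{split}
\]
By \eqref{eq:cutoff} we have $|\nabla\zeta|\leq2/r^2$. Using the second equation in \eqref{eq:u}, we obtain
\[
\frac14\int\varphi_j^2|A|^2(1-\theta^2)\leq\int\varphi_j^2|A|^2\theta^2+8\int\frac{\theta^2}{r^2}.
\]
Together with \eqref{eq:quadratic}, this yields
\[
\int\varphi_j^2|A|^2\leq5\int\varphi_j^2|A|^2\theta^2+32\int\frac{\theta^2}{r^2}\leq(5C_0^2+32)\,\pi\widehat M .
\]
The right side is finite by Proposition \ref{prop:excess}. Letting $j\to\infty$, we see that the total curvature is finite.

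Now suppose only that the total curvature is finite. Since $\Delta v\geq0$, \eqref{eq:curv} shows that the negative part of $\tilde K$ is integrable. The metric $d\tilde s^2$ is complete, so by Proposition \ref{prop:huber} the surface $\hS$ is conformally a closed Riemann surface $\bS$ with finitely many points removed. The Gauss map has finite area. By Picard's theorem it has no essential singularity, so it extends meromorphically to $\bS$.

Finally, $Q(f,f)=\int|\nabla f|^2-|\nabla N|^2f^2$ depends only on the conformal structure and on $N$. It is thus a restriction of the quadratic form of a Schr\"odinger operator with smooth potential on the closed surface $\bS$. Such a form has finite index. \qed

\section{Proof of Theorem \ref{thm:index}}\label{sec:index}

Let $d\geq1$ be the degree of the meromorphic Gauss map on $\bS$, so that $\int_{\hS}K=-4\pi d$. If $\sigma=1$, then $\tau$ extends to an anti-conformal involution of $\bS$. The fixed set of such an involution is a union of curves, and $\tau$ has no fixed points in $\hS$. So it has none in $\bS$. In both cases, then, $\hS$ has $2n/\sigma$ punctures.

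We compare two inequalities for $d$. First, by \eqref{eq:v}, \eqref{eq:curv} and Proposition \ref{prop:huber},
\[
2\pi\widehat M-4\pi d=\int_{\hS}\tilde K\,d\tilde A\leq2\pi\Big(2-2\gamma-\frac{2n}\sigma\Big).
\]
That is,
\begin{equation}\label{eq:CV}
2d\geq2\gamma-2+\frac{2(n+M)}\sigma .
\end{equation}

For the second inequality we use the Riemann--Roch theorem, in the spirit of \cite{ChMa} and \cite{Kar}. The Weierstrass forms may have essential singularities, so we work with a line bundle instead of their divisor. Let $g$ be the stereographic projection of $N$. The vector $(1-g^2,i(1+g^2),2g)$ spans a holomorphic line bundle $\ell\subset\bS\times\CC^3$ of degree $-2d$. Over $\hS$, the map $\partial_z\mapsto\partial_zx$ is a holomorphic isometry from $T^{1,0}\hS$ onto $\ell$. Hence each holomorphic section of $\ell^*$ over $\bS$ restricts to a holomorphic one-form on $\hS$ whose norm in $ds^2$ is bounded.

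Let $\mathcal H$ be the space of all holomorphic one-forms on $\hS$ with bounded norm. By the above and Riemann--Roch,
\[
\dim_\CC\mathcal H\geq2d-\gamma+1 .
\]
The space $\mathcal H$ is preserved by $\omega\mapsto\overline{\tau^*\omega}$. Logarithmic cutoffs at the punctures, chosen symmetrically under $\tau$, have Dirichlet energy tending to zero. Lemma \ref{lem:test} therefore applies and gives
\begin{equation}\label{eq:RR}
\sigma(2d-\gamma+1)\leq3\Ind(\Sigma)+3 .
\end{equation}
Substituting \eqref{eq:CV} in \eqref{eq:RR}, we get
\[
3\Ind(\Sigma)\geq\sigma(\gamma-1)+2n+2M-3 .
\]
For $\sigma=2$ and $\sigma=1$ these are the two inequalities in the theorem. \qed

\section{Proof of Theorem \ref{thm:stable}}\label{sec:stable}

Suppose that $\Sigma$ is stable and not flat. By Theorem \ref{thm:finite}, the inequalities \eqref{eq:CV} and \eqref{eq:RR} hold, with $\Ind(\Sigma)=0$. Recall that $M>0$ and $n\geq1$.

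If $\sigma=2$, then \eqref{eq:CV} gives $d\geq\gamma$. The left side of \eqref{eq:RR} is then at least $2(d+1)\geq4$, which is impossible. This recovers the two-sided stability lemma.

So $\sigma=1$. Now \eqref{eq:CV} gives $d>\gamma-1+n$, hence $d\geq\gamma+n$. By \eqref{eq:RR},
\[
\gamma+2n+1\leq2d-\gamma+1\leq3 .
\]
This forces $\gamma=0$, $n=1$ and $d=1$. It remains to exclude this case.

\subsection{The Weierstrass data}
We may use $z=g$ as a coordinate on $\bS$. The two punctures are exchanged by $\tau$, so they have opposite normals. After a rotation about the origin, $\hS=\CC\setminus\{0\}$ and $\tau(z)=-1/\bar z$. The immersion is given by
\[
dx=\re\Big[\Big(\tfrac12(1-z^2),\tfrac i2(1+z^2),z\Big)f(z)\,dz\Big],\qquad ds=\tfrac12(1+|z|^2)|f|\,|dz|,
\]
where $f$ is holomorphic and has no zeros. Write $f=z^me^h$, with $m\in\mathbb Z$ and $h$ holomorphic on $\CC\setminus\{0\}$.

Since $\tau$ is an isometry, $|f(\tau z)|=|z|^4|f(z)|$. The mean of $\re h$ over a circle about $0$ does not depend on the radius. Taking logarithms and averaging over such circles, we find $m=-2$, and then $\re h\circ\tau=\re h$.

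Write $h(z)=h_+(z)+h_-(1/z)$, with $h_+$ and $h_-$ entire. We claim that $h_+$ is not constant. Otherwise $\re h$ is bounded near $\infty$, and by symmetry near $0$, so $h$ is constant. Then $dx_3=\re(c\,dz/z)$ for some $c\neq0$. As $x_3$ is single-valued, $c$ is real and $x_3=c\log|z|+\text{const}$. This function is not $\tau$-invariant, which proves the claim.

Let $G$ be an entire function with $G'=e^{h_+}$. Since $m=-2$, there is a constant $C_1$ such that
\begin{equation}\label{eq:compare}
ds\leq C_1|G'|\,|dz|\qquad\text{on }\{|z|\geq1\}.
\end{equation}

\subsection{An upper bound for $r$}
We use Osserman's device of a maximal disc \cite{Oss}. Fix $z$ with $|z|\geq1$. Let $D$ be the largest disc centered at $G(z)$ that carries a holomorphic inverse $\Psi$ of $G$ with $\Psi(G(z))=z$, and let $\delta$ be its radius. The map $\Psi$ is injective. If $\delta$ were infinite, then $\Psi$ and $G$ would be affine and $h_+$ would be constant. So $\delta<\infty$.

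We first show that
\begin{equation}\label{eq:rdelta}
r(z)\leq C_2\,\delta,
\end{equation}
with $C_2$ independent of $z$. There is a point of $\partial D$ across which $\Psi$ cannot be continued. Let $\Gamma$ be the image under $\Psi$ of the radius ending at that point. Since $G'$ has no zeros, a finite limit point of $\Gamma$ would provide a continuation. Thus $\Gamma$ runs from $z$ to $\infty$, and $\int_\Gamma|G'|\,|dz|=\delta$.

If $\Gamma$ stays in $\{|z|\geq1\}$, then by \eqref{eq:compare} it is a divergent path in $\hS$ of length at most $C_1\delta$. Completeness outside the origin says that $x\to0$ along it, so $r(z)\leq C_1\delta$. Otherwise $\Gamma$ reaches the unit circle, and
\[
r(z)\leq C_1\delta+\max_{|z|=1}r .
\]
In this second case $\Gamma$ later crosses the annulus $\{1\leq|z|\leq2\}$, so $\delta$ is at least the minimum of $|G'|$ on that annulus. This proves \eqref{eq:rdelta} in both cases.

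Next we bound $\delta$. By Koebe's one-quarter theorem, $\Psi(D)$ contains the disc centered at $z$ of radius $\rho=\delta/(4|G'(z)|)$. The function $G$ is injective on this disc, so Bieberbach's inequality gives
\[
|h_+'(z)|=\Big|\frac{G''(z)}{G'(z)}\Big|\leq\frac4\rho=\frac{16\,|G'(z)|}{\delta}.
\]
Combining this with \eqref{eq:rdelta}, we obtain
\begin{equation}\label{eq:vbound}
v(z)\leq\log(16C_2)+\re h_+(z)-\log|h_+'(z)|\qquad\text{for }|z|\geq1 .
\end{equation}

\subsection{Conclusion}
Let $\bar v(t)$ be the mean of $v$ over the circle $|z|=e^t$. The mean of $\re h_+$ over this circle is constant in $t$. The mean of $\log|h_+'|$ is finite and non-decreasing in $t$, because $h_+'$ is entire and not identically zero. By \eqref{eq:vbound}, $\bar v$ is bounded above for $t\geq0$.

On the other hand, $\bar v$ is convex because $v$ is subharmonic, and it is even because $v\circ\tau=v$. A convex function on $\RR$ that is bounded above is constant. Hence $\Delta v$ has zero integral over every annulus about $0$, and \eqref{eq:v} gives $M=0$. This contradiction shows that $\Sigma$ is flat. \qed

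\section{Proof of Corollary \ref{cor:local}}\label{sec:local}

Here $r$ denotes the ambient distance to $p$, and the index is defined with compactly supported sections of the normal bundle. Since the index is finite, $\Sigma$ is stable outside a compact set. In particular it is stable where $r$ is small. Properness and Proposition \ref{prop:estimate} give $r|A|\leq C$ in that region.

We claim that $r|A|\to0$ as $r\to0$. If not, there are points $q_j$ with $r(q_j)\to0$ and $r|A|(q_j)\geq c>0$. Rescale so that $r(q_j)=1$. Away from $p$ the curvatures are locally uniformly bounded. So a subsequence of the surfaces, based at $q_j$, converges smoothly as pointed manifolds to a connected minimal immersion in $\RR^3\setminus\{0\}$ that is complete for $d\tilde s^2$. The limit is therefore complete outside the origin. It is stable, as in the proof of Proposition \ref{prop:estimate}, and it is not flat. This contradicts Theorem \ref{thm:stable}.

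On $\Sigma$ we now have
\[
\nabla^2\big(r^2/2\big)=\big(1+o(1)\big)\,ds^2,\qquad\Delta\big(r^2/2\big)=2+O(r^2)\qquad\text{as }r\to0 .
\]
Fix a small regular value $r_0$ of $r$. All critical points of $r$ in $\{r\leq r_0\}$ are non-degenerate minima. By Morse theory, for each regular value $t<r_0$ the compact surface $\{t\leq r\leq r_0\}$ is a disjoint union of discs and annuli, one for each of the finitely many circles in $\{r=r_0\}$. Letting $t\to0$, we see that $\{r\leq r_0\}$ is a finite union of discs and half-open annuli. On each of these annuli $r$ has no critical points and tends to $0$ at the open end.

Let $E$ be one of the annuli. Let $a(t)$ be the area of $E\cap\{r<t\}$, and let $\Phi(t)=\int_{E\cap\{r=t\}}r|\nabla r|$. For $s<t$ the divergence theorem gives
\[
\int_{E\cap\{s<r<t\}}\Delta\big(r^2/2\big)=\Phi(t)-\Phi(s).
\]
So $\Phi$ is increasing and $E$ has finite area. By the coarea formula $\int_0^{r_0}\Phi(s)\,ds/s=\int_E|\nabla r|^2<\infty$, and hence $\Phi(s)\to0$ as $s\to0$. It follows that
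\[
(2-Ct^2)\,a(t)\leq\Phi(t)\leq t\,a'(t),
\]
which integrates to $a(t)\leq C't^2$.

Logarithmic cutoffs in $r$ now have Dirichlet energy tending to zero, so $E$ is conformally a punctured disc. The map $x|_E$ is conformal and harmonic, has finite energy, and tends to $p$ at the puncture. By the removable singularity theorem of Sacks and Uhlenbeck \cite{SU}, it extends to a smooth conformal harmonic map of the disc. This is a branched minimal immersion. \qed

\begin{thebibliography}{MPR16}

\bibitem[AC79]{AC}
Y.~Aharonov and A.~Casher, \emph{Ground state of a spin-$\frac12$ charged particle in a two-dimensional magnetic field}, Phys. Rev. A \textbf{19} (1979), 2461--2462.

\bibitem[ChM23]{ChMa}
O.~Chodosh and D.~Maximo, \emph{On the topology and index of minimal surfaces II}, J. Differential Geom. \textbf{123} (2023), 431--459.

\bibitem[CoM15]{CoMi}
T.~H. Colding and W.~P. Minicozzi II, \emph{The space of embedded minimal surfaces of fixed genus in a 3-manifold V; fixed genus}, Ann. of Math. (2) \textbf{181} (2015), 1--153.

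\bibitem[dCP79]{dCP}
M.~do Carmo and C.~K. Peng, \emph{Stable complete minimal surfaces in $\RR^3$ are planes}, Bull. Amer. Math. Soc. (N.S.) \textbf{1} (1979), 903--906.

\bibitem[Dem82]{Dem}
J.-P. Demailly, \emph{Estimations $L^2$ pour l'op\'erateur $\bar\partial$ d'un fibr\'e vectoriel holomorphe semi-positif au-dessus d'une vari\'et\'e k\"ahl\'erienne compl\`ete}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{15} (1982), 457--511.

\bibitem[FC85]{FC}
D.~Fischer-Colbrie, \emph{On complete minimal surfaces with finite Morse index in three-manifolds}, Invent. Math. \textbf{82} (1985), 121--132.

\bibitem[FCS80]{FCS}
D.~Fischer-Colbrie and R.~Schoen, \emph{The structure of complete stable minimal surfaces in 3-manifolds of nonnegative scalar curvature}, Comm. Pure Appl. Math. \textbf{33} (1980), 199--211.

\bibitem[GL86]{GL}
R.~Gulliver and H.~B. Lawson, Jr., \emph{The structure of stable minimal hypersurfaces near a singularity}, Proc. Sympos. Pure Math., vol.~44, Amer. Math. Soc., 1986, pp.~213--237.

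\bibitem[Gul86]{Gul}
R.~Gulliver, \emph{Index and total curvature of complete minimal surfaces}, Proc. Sympos. Pure Math., vol.~44, Amer. Math. Soc., 1986, pp.~207--211.

\bibitem[H\"or65]{Hor}
L.~H\"ormander, \emph{$L^2$ estimates and existence theorems for the $\bar\partial$ operator}, Acta Math. \textbf{113} (1965), 89--152.

\bibitem[Hub57]{Hub}
A.~Huber, \emph{On subharmonic functions and differential geometry in the large}, Comment. Math. Helv. \textbf{32} (1957), 13--72.

\bibitem[Kar19]{Kar}
M.~Karpukhin, \emph{On the Yang--Yau inequality for the first Laplace eigenvalue}, Geom. Funct. Anal. \textbf{29} (2019), 1864--1885.

\bibitem[MoP22]{MoP}
D.~Moya and J.~P\'erez, \emph{Generalized Henneberg stable minimal surfaces}, arXiv:2207.01099.

\bibitem[MP22]{MP}
W.~H. Meeks III and J.~P\'erez, \emph{Geometry of branched minimal surfaces of finite index}, arXiv:2211.03529.

\bibitem[MPR16]{MPR}
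W.~H. Meeks III, J.~P\'erez and A.~Ros, \emph{Local removable singularity theorems for minimal laminations}, J. Differential Geom. \textbf{103} (2016), 319--362.

\bibitem[MX26]{MX}
P.~Minter and Z.~Xiao, \emph{An optimal regularity theory for immersed stable minimal hypersurfaces with small singular set}, arXiv:2605.05041.

\bibitem[Oss86]{Oss}
R.~Osserman, \emph{A survey of minimal surfaces}, second ed., Dover, New York, 1986.

\bibitem[Pog81]{Pog}
A.~V. Pogorelov, \emph{On the stability of minimal surfaces}, Soviet Math. Dokl. \textbf{24} (1981), 274--276.

\bibitem[Ros06]{Ros}
A.~Ros, \emph{One-sided complete stable minimal surfaces}, J. Differential Geom. \textbf{74} (2006), 69--92.

\bibitem[Ross92]{Ross}
M.~Ross, \emph{Complete nonorientable minimal surfaces in $\RR^3$}, Comment. Math. Helv. \textbf{67} (1992), 64--76.

\bibitem[SSB26]{Sing}
\emph{The singular stable Bernstein problem in $\RR^{n+1}$ for $3\leq n\leq5$}, preprint, arXiv:2612.26779.

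\bibitem[SU81]{SU}
J.~Sacks and K.~Uhlenbeck, \emph{The existence of minimal immersions of 2-spheres}, Ann. of Math. (2) \textbf{113} (1981), 1--24.

\end{thebibliography}

\end{document}
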